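\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Long periods and irrational densities for optimal packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of integers of diameter $N$ has a densest packing by translates whose period is at most $2^N$. We show that this classical bound is sharp up to the constant in the exponent, even for sets with a bounded number of elements. We also show that Motzkin's problem of finding the densest set that avoids given distances is EXPSPACE-complete for a bounded number of distances. In $\ZZ^2$ periodicity fails altogether: the packing density of a finite set can be irrational, it can generate any real number field, and no algorithm decides whether it equals a given rational number. This answers a question of Schmidt and Tuller. The same results hold for coverings.
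\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite nonempty set $B\subset\ZZ^d$, called the \emph{body}. A set $S\subseteq\ZZ^d$ is a \emph{$B$-packing} if the translates $B+s$ ($s\in S$) are disjoint, and a \emph{$B$-covering} if their union is $\ZZ^d$. We write $\delta_+(B)$ for the supremum of the upper densities of packings $S$, and $\delta_-(B)$ for the infimum of the lower densities of coverings $S$, both measured along the cubes $[-n,n]^d$. When $d=1$, a packing is the same thing as a set with no two elements differing by a member of $D$, where $D$ is the set of positive differences of $B$. For any finite set $D$ of positive integers, \emph{Motzkin's problem} asks for the largest density $\mu(D)$ of such a $D$-avoiding set.

In one dimension optimal solutions can be taken periodic. Cantor and Gordon [CG] showed that $\mu(D)$ is attained with period at most $2^{\max D}$; see also [Ca], and [ST1], [BJR] for coverings. Abrams, Landau, Landau, Pommersheim, Propp and Russell [Ab] refined density to the \emph{germ order}, which compares subsets $S$ of $\NN$ through $\sum_{n\in S}q^n$ as $q\to1^-$. They proved that every germ-maximal $D$-avoiding set is eventually periodic. Their examples have periods at most twice the largest forbidden distance, and they asked for a bound on the length of the window that has to be searched. Their motivation was packing in the plane and beyond.

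This leaves two basic questions. How long can the period be? And is any periodicity left in dimension two? The second goes back to Schmidt and Tuller [ST2]. In the form recorded by Frankl, Kupavskii and Sagdeev [FKS], it asks whether optimal packing and covering densities in $\ZZ^d$, $d\ge2$, are attained periodically, are rational, and can be computed, as they are in $\ZZ$. We answer both questions, for packings and for coverings.

\begin{itemize}
\item There are constants $k$ and $c>0$ such that, for all large $N$, some $B\subset[0,N]$ with at most $k$ points has an optimal density with denominator at least $2^{cN}$. Every optimal periodic solution, and every germ-maximal packing, has a period at least this long (Theorem~\ref{thm:long}).
\item For a suitable fixed $k$, Motzkin's problem with at most $k$ distances, written in binary, is EXPSPACE-complete (Theorem~\ref{thm:hard}). So, unconditionally, it is not solved by any formula that can be evaluated in polynomial time.
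\item Every real number field is generated by the optimal density of some finite $B\subset\ZZ^2$. When this density is irrational, no optimal solution has any translational symmetry (Theorem~\ref{thm:irr}).
\item It is undecidable whether a finite $B\subset\ZZ^2$ has a given rational optimal density (Theorem~\ref{thm:undec}).
\end{itemize}

The bodies in these theorems are large. Periods that are quadratic in the diameter already occur for four points, and we prove this first (Theorem~\ref{thm:four}), confirming a conjecture of Liu and Zhu [LZ]. Many other exact values of $\mu(D)$ are surveyed in [Li].

The closest earlier results concern tilings, which behave quite differently. Tilings of $\ZZ$ can have superpolynomial periods [St], but the period is always at most $\exp(N^{1/3+o(1)})$ [Bi]. A set that tiles $\ZZ^2$ tiles it periodically, and this property is decidable [Bh]. Greenfeld and Tao [GT] found a tile in $\ZZ^d$, for large $d$, with no periodic tiling, which answers the periodicity part of the question of Schmidt and Tuller in high dimensions. Tiles cannot do this in the plane, and in no dimension can they give an irrational density. For congruent copies, as opposed to translates, Schmitt [Sc] constructed plane regions with no periodic densest packing.

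Our proofs make a single body enforce arbitrary local rules (Section~\ref{sec:rules}). Keys and locks have been used to imitate Wang tiles by \emph{sets} of shapes since Golomb [Go], and optimization on periodic graphs with many kinds of vertices is known to be hard [Or]. With one body, the information has to be stored in small displacements of the translates, and one has to show that breaking the rules never pays.

For irrational densities we need more: rules that force an irrational average, in such a way that each violation changes the corresponding sum by a bounded amount (Lemma~\ref{lem:stable}). Bounds of this kind have been obtained from Robinson's hierarchical tilings in work on ground states [Mi], [AI], [WC]. Our rules are arithmetic instead. They draw on Kari's use of Beatty sequences [Ka], on the use of quadratic relations to force irrational slopes [BF], and on the higher-order rounding of sigma-delta quantization [DD].

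\section{Basic Facts}\label{sec:basic}

To treat both problems at once, fix a sign $\eps$. An \emph{arrangement} is a packing if $\eps=+1$ and a covering if $\eps=-1$, and $\delta(B)$ is the corresponding optimal density. A set is \emph{periodic} if it is invariant under $L\ZZ^d$ for some $L\ge1$. The following facts are standard.

\begin{enumerate}
\item\label{f:approx} Densities of periodic arrangements come arbitrarily close to $\delta(B)$. Indeed, one can repeat a large cube from a nearly optimal arrangement, deleting or adding points near its boundary.

\item\label{f:cycle} Let $B\subseteq[0,N]$. Whether $S$ is an arrangement can be checked on intervals of $N+1$ integers. So arrangements are the two-sided walks in a digraph whose vertices are the bit strings of length $N$. A simple cycle with the best mean gives an optimal arrangement of period at most $2^N$. The same holds for $D$-avoiding sets with $N=\max D$.

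\item\label{f:strip} The same argument applies to the arrangements in $\ZZ^2$ that are invariant under a given nonzero vector. So if one of them is optimal, then some periodic arrangement is optimal and $\delta(B)$ is rational.

\item\label{f:germ} The period of an eventually periodic subset of $\NN$ is a multiple of the denominator of its density. A germ-maximal $D$-avoiding set is eventually periodic [Ab, \S4]. Its density is $\mu(D)$, because on eventually periodic sets the germ order is total and refines density [Ab, \S2].
\end{enumerate}

\section{An example with four points}\label{sec:four}

Liu and Zhu [LZ] proved the lower bound in the following theorem, proved equality for $x=1$, and conjectured equality in general. The later sections do not depend on it.

\begin{thm}\label{thm:four}
Let $x<y$ be coprime odd positive integers and let $M=xy+y-x$. Then
\[
\delta_+(\{0,x,y,x+y\})=\mu(\{x,y,y-x,y+x\})=\frac{M-1}{4M}.
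\]
In lowest terms this fraction has denominator $M$.
\end{thm}

\begin{proof}
For the upper bound we show that a packing $S$ cannot cover $M$ consecutive integers. Suppose it covers $[0,M)$. Let $s$ be its indicator function and put $\phi(n)=s(n)+s(n-x)-\frac12$. Then $\phi(n)=-\phi(n-y)$ on $[0,M)$, so $(-1)^n\phi(n)$ has period $y$ on $[-y,M)$. Its sum $\gamma$ over a period is half an odd integer.

For $n$ in the interval $I=[xy-x-y,M)$, the numbers $n-ix$ ($0\le i<y$) lie in $[-y,M)$ and represent all residues modulo $y$. Summing over them gives
\[
s(n)+s(n-xy)=\tfrac12+(-1)^n\gamma\qquad(n\in I).
\]
The left side is nonnegative, so $\gamma=\pm\frac12$. Since $I$ has $2y$ elements, $s(n)+s(n-xy)=1$ on a parity class $I'\subset I$ with $y$ elements.

Addition of $x+y$ modulo $2y$ permutes $I'$ and moves each point by $x+y$ or $y-x$. A point and its image cannot both lie in $S$. Nor can both lie outside $S$, for then their translates by $-xy$ would both lie in $S$. So the permutation exchanges $I'\cap S$ and $I'\setminus S$. This is impossible because $y$ is odd.

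For the lower bound, consider the lattice of pairs $(i,j)$ with $M\mid ix+jy$. It has index $M$, so it is generated by $(y-1,1)$ and $(-1,x+1)$. No nonzero vector $a(y-1,1)+b(-1,x+1)$ has $|i|\le y-2$ and $|j|\le x$: if $|b|>|a|$ then $|j|>x$, and if $|b|\le|a|$ then $|i|\le y-2$ forces $a=b=\pm1$ and $|j|=x+2$. Hence the numbers $ix+jy$ with $0\le i\le y-2$ and $0\le j\le x$ are distinct modulo $M$. Those with $i$ and $j$ even give a packing with $(y-1)(x+1)/4=(M-1)/4$ points in each period $M$.
\end{proof}

\section{Bodies that enforce local rules}\label{sec:rules}

From now on $d$ is $1$ or $2$, and $e_i$ denotes a standard basis vector.

\begin{defn}
A \emph{system} consists of a finite alphabet $A$, a finite set $J=-J\subset\ZZ^d\setminus\{0\}$ of \emph{offsets}, and relations $R_j\subseteq A\times A$ ($j\in J$), where $R_{-j}$ is the transpose of $R_j$. A map $\sigma$ from a subset of $\ZZ^d$ to $A$ is \emph{legal} if $(\sigma(n),\sigma(n+j))\in R_j$ whenever $j\in J$ and both letters are defined. A \emph{Wang system} has $d=2$ and $J=\{\pm e_1,\pm e_2\}$.
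\end{defn}

An arbitrary arrangement in the plane may contain dislocations, so its points cannot in general be indexed by $\ZZ^2$. We use the following substitute.

\begin{defn}
A \emph{diagram} for a Wang system is a finite nonempty set $X$ with two permutations $T_1,T_2$ and a map $\sigma\colon X\to A$. A point $x$ is a \emph{defect} if $T_1T_2x\ne T_2T_1x$, or if $(\sigma(x),\sigma(T_ix))\notin R_{e_i}$ for some $i$. The number of defects is $\df(X)$.
\end{defn}

The goal of this section is to prove two propositions. Each holds for either sign $\eps$.

\begin{prop}\label{prop:one}
For every system with $d=1$ there are a body $B\subset\ZZ$ and a positive integer $Q$ with the following properties, where $W=\max J$.
\begin{enumerate}
\item[(i)] $\delta(B)=1/Q$ if and only if there is a legal word on $\ZZ$.
\item[(ii)] If there is a legal word of length $\ell$, then $|\delta(B)-1/Q|\le CW/\ell$.
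\item[(iii)] $|B|\le C$, and $B$ has diameter at most $CW$.
\end{enumerate}
Here $Q\le C$, and $C$ depends only on $|A|$ and $|J|$. For bounded $|A|$ and $|J|$, one can compute $B$ and $Q$ in time polynomial in $\log W$.
\end{prop}

\begin{prop}\label{prop:two}
Given a Wang system, a weight $u\colon A\to\ZZ$ and a positive integer $\lambda$, one can compute a body $B\subset\ZZ^2$ and an integer $Q>\max|u|$ with the following properties.
\begin{enumerate}
\item[(i)] Suppose $\sigma$ is legal on $\ZZ^2$ and $u(\sigma(n))=U(n_1+1)-U(n_1)$ for a function $U\colon\ZZ\to\ZZ$ with $U(x)=\alpha x+O(1)$. Then there is an arrangement of density $1/(Q+\alpha)$.
\item[(ii)] For every periodic arrangement of density $\rho>0$ there is a diagram $X$ with
\[
\eps\Bigl(\frac1\rho-Q-\frac1{|X|}\sum_{x\in X}u(\sigma(x))\Bigr)\ge\lambda\,\frac{\df(X)}{|X|}.
\]
\end{enumerate}
\end{prop}

\subsection{Keys and holes}

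We identify an integer $x$ with the vector $xe_1$, and we call the cosets of $\ZZ e_1$ \emph{rows}. Given $Q$, let $\widehat n$ be the vector obtained from $n\in\ZZ^d$ by multiplying its first coordinate by $Q$.

Fix a set of offsets $J$ containing $e_1$, an integer $m\ge1$, and sets of integers $\Delta_j\subseteq[-m,m]$ for $j\in J$. Put $\Delta_0=\{0\}$. Let $S$ be nonempty and invariant under $L\ZZ^d$. For $s\in S$, let $s^+$ be the next point of $S$ in its row. The segment $[s,s^+]$ is the \emph{gap} of $s$, and its \emph{excess} is $\eta(s)=s^+-s-Q$. Call $s$ \emph{good} if
\begin{itemize}
\item for each $j\in J\cup\{0\}$, the segment $s+\widehat j+[-2m,2m]$ contains exactly one point $\tau_js$ of $S$, and this point lies in $s+\widehat j+\Delta_j$; and
\item $\tau_{e_1}s=s^+$.
\end{itemize}
Otherwise call $s$ \emph{bad}. All counts and sums over points or rows are taken modulo $L\ZZ^d$. In particular $|S|/L^d$ is the density of $S$. Let $\beta$ be the number of bad points.

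\begin{lem}\label{lem:keys}
For every positive integer $\Lambda$ there are an integer $Q>m$ and a body $B$ with the following properties.
\begin{enumerate}
\item[(a)] Let $z\colon\ZZ^d\to\ZZ$ satisfy $|z(n+j)-z(n)|\le m$ for all $n$ and all $j\in J$. Say that $(n,j)$ \emph{fails} if $z(n+j)-z(n)\notin\Delta_j$. Then $\{\widehat n+z(n):n\in\ZZ^d\}$ becomes an arrangement after deleting or adding at most $|J|+1$ points for each failure.
\item[(b)] Every nonempty periodic arrangement satisfies
\[
\eps\Bigl(L^d-Q|S|-\sum_{s\ \mathrm{good}}\eta(s)\Bigr)\ge\Lambda\beta .
\]
\end{enumerate}
The numbers $Q$ and $|B|$ are bounded in terms of $|J|$, $m$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $P=\{3,3^2,\dots,3^{|J|(|J|+1)}\}$ and $M=3\max P$. Split $P$ into sets $P_j$ ($j\in J$) of size $|J|+1$. By uniqueness of ternary expansions, elements of $P\cup\{0\}$ satisfy
\begin{equation}\label{eq:sidon}
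p_1\ne p_2,\quad p_2-p_1\equiv p_2'-p_1'\pmod M\quad\Longrightarrow\quad p_1'=p_1 .
\end{equation}
Put
\[
\kappa=(2m+1)|P|,\qquad \theta=14(|J|+1)(\Lambda+4m+8\kappa),\qquad G=20\theta,\qquad Q=GM.
\]
The body consists of a segment, the \emph{core}, with some \emph{holes} removed and some \emph{keys} added. In the following table $j$ runs over $J$ and $p$ over $P_j$.
\[
\begin{array}{l|ccc}
 & \text{core} & \text{holes} & \text{keys}\\ \hline
\text{packing} & [0,Q-m) & Gp-\Delta_j & \widehat j+Gp\\
\text{covering} & [0,Q+m) & Gp & -\widehat j+Gp-\Delta_j
\end{array}
\]
Note that $3G\le Gp\le Q/3$. There are at most $\kappa$ keys, and all of them lie outside the core.

To prove (a), put $s(n)=\widehat n+z(n)$ and $\zeta=z(n+j)-z(n)$. In the packing case the cores are disjoint. The key $s(n)+\widehat j+Gp$ equals $s(n+j)+Gp-\zeta$, so distinct keys occupy distinct sites, and this key lies in a hole unless $(n,j)$ fails. If it fails, delete $s(n)$. In the covering case only holes can be uncovered. The hole $s(n)+Gp$ equals $s(n+j)-\widehat j+Gp-\zeta$, which is a key of $s(n+j)$ unless $(n,j)$ fails. If it fails, add one translate for each of the $|J|+1$ holes concerned.

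We prove (b) in three steps. Call a gap \emph{irregular} if its excess is larger than $\theta$ in absolute value. Only bad points have irregular gaps.

\smallskip\noindent
\emph{Step 1. If none of the segments $s+\widehat j+[-2Q,2Q]$, $j\in J\cup\{0\}$, meets an irregular gap or lies in a row with no points of $S$, then $s$ is good.}

Gaps meeting these segments have lengths between $Q-\theta$ and $Q+\theta$. So it suffices to find a point of $S$ in $s+\widehat j+\Delta_j$ for each $j\in J$.

In the packing case take $p_1<p_2$ in $P_j$. Let $y_i=s+\widehat j+Gp_i$, and let $x_i$ be the last point of $S$ at or before $y_i$ in its row. Then $0\le y_i-x_i<Q+\theta$, which implies $x_i\ne s$. Since $y_i\in s+B$, we have $y_i-x_i\notin B$. Thus $y_i-x_i$ is a hole or is at least $Q-m$. Modulo $Q$ it is therefore within $\theta$ of $Gp_i'$, with $p_i'\in P$ in the first case and $p_i'=0$ in the second. Also $x_2$ is $x_1$ or $x_1^+$, since $y_2-y_1<Q/3$. So $G(p_2-p_1)$ is within $3\theta<G$ of $G(p_2'-p_1')$ modulo $GM$. By \eqref{eq:sidon}, $p_1'=p_1$. Hence $y_1-x_1\in Gp_1-\Delta_j$, that is, $x_1\in s+\widehat j+\Delta_j$.

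In the covering case, a hole $s+Gp$ with $p\in P_j$ lies in no other core, so it is covered by a key:
\[
s+Gp=x-\widehat{j'}+Gp'-\zeta,\qquad x\in S,\quad j'\in J,\quad p'\in P_{j'},\quad\zeta\in\Delta_{j'}.
\]
Then $x\in s+\widehat{j'}+[-Q/3,Q/3]$, so $j'$ determines $x$. Since $|P_j|>|J|$, two elements $p_1\ne p_2$ of $P_j$ give the same $j'$ and the same $x$. Then $G(p_2-p_1)$ is within $2m$ of $G(p_2'-p_1')$, and \eqref{eq:sidon} gives $p_1'=p_1$. Hence $j'=j$ and $x\in s+\widehat j+\Delta_j$.

\smallskip
Now let $V$ be the sum of the positive excesses of bad points, plus $L$ for each empty row. Let $Y$ be the sum of the absolute values of the negative excesses of bad points. Adding up the lengths of all gaps gives
\[
L^d-Q|S|-\sum_{s\ \mathrm{good}}\eta(s)=V-Y.
\]

\noindent
\emph{Step 2. $V+Y\ge(\Lambda+4m+8\kappa)\beta$.}

At most $(V+Y)/\theta$ points have irregular gaps. Within a row, the other points are at least $Q/2$ apart. Fix $j$. An irregular gap of excess $\eta$ meets $s+\widehat j+[-2Q,2Q]$ for at most $11+2|\eta|/Q\le13|\eta|/\theta$ of these other points $s$. An empty row does so for at most $2L/Q\le13L/\theta$ of them. By Step 1, $\beta\le14(|J|+1)(V+Y)/\theta$, which is the claim.

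\smallskip\noindent
\emph{Step 3. For packings $Y\le m\beta$, and for coverings $V\le(2m+4\kappa)\beta$.}

In the packing case, $B$ contains $[0,G]$, and every $g$ with $0<g<Q-m$ lies in $B-B$. Indeed, if $g>Q/3+m$ then $g\in B$. Otherwise $g+[0,G]$ lies in the core and is not made up of holes. So $\eta(s)\ge-m$ for all $s$.

In the covering case, $V$ counts the sites of the empty rows and of at most $\beta$ segments $s+[Q,Q+\eta(s))$. Cores cover at most $m\beta$ of these sites, and keys of bad points cover at most $\kappa\beta$. Good points in a row are at least $Q/2$ apart. So their keys cover at most $\kappa(1+2\eta/Q)$ sites of a segment of length $\eta$, and at most $2\kappa L/Q$ sites of an empty row. Thus $V\le(m+2\kappa)\beta+2\kappa V/Q$, and the claim follows because $Q\ge4\kappa$.

\smallskip
Finally, $\eps(V-Y)$ equals $V+Y-2Y$ for packings and $V+Y-2V$ for coverings. So Steps 2 and 3 give (b).
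\end{proof}

\subsection{Reading letters from displacements}

Lemma~\ref{lem:keys} controls only differences of positions. The next lemma recovers letters from their differences, up to a reflection.

\begin{lem}\label{lem:frame}
Let $A$ be a set of powers of $4$. Every nonzero element of $A-A$ has a unique expression $a'-a$ with $a,a'\in A$. If $Z\subset\ZZ$ has at least three elements and $Z-Z\subseteq A-A$, then $Z\subseteq c+\omega A$ for a unique pair $c\in\ZZ$, $\omega\in\{\pm1\}$.
\end{lem}

\begin{proof}
A sum of at most three elements of $A$ determines its multiset of summands. This gives the first claim.

Fix $z_0\in Z$, and attach to each other $z\in Z$ the pair $(a,a')$ with $z-z_0=a'-a$. For two such pairs $(a,a')$ and $(b,b')$ there are $f,f'\in A$ with $a'+b+f=a+b'+f'$. If $a\ne b$ and $a'\ne b'$, then $a'=b=f'$. In that case $f'$ occurs at least twice on the left and only once on the right, which is impossible. So any two pairs agree in one coordinate.

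Pairwise intersecting edges of a bipartite graph form a star. Hence all the pairs have the same first coordinate $a$, or all have the same second coordinate $a'$. Only one of these holds, since there are at least two pairs. The first alternative is equivalent to $Z\subseteq(z_0-a)+A$ and the second to $Z\subseteq(z_0+a')-A$. This proves existence and uniqueness.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:one} and~\ref{prop:two}]
For $d=1$ put $u=0$ and $\lambda=1$. Enlarge $J$ to contain all nonzero vectors of $\{-4,\dots,4\}^d$, with no constraint at the new offsets. Then give each letter one of $|J|+1$ colors, and require different colors at every offset in $J$. Any legal map can be colored greedily, and colors can be forgotten. So we may assume that no $R_j$ contains a pair $(a,a)$. Identify the letters with $1,4,\dots,4^{|A|-1}$.

Put $H=\max|u|$, $K=12H+1$ and $m=K\max A+4H$, and define
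\begin{align*}
\Delta_{e_1}=-\Delta_{-e_1}&=\{K(a'-a)+u(a):(a,a')\in R_{e_1}\},\\
\Delta_j&=\{K(a'-a)+h:(a,a')\in R_j,\ h\in\ZZ,\ |h|\le4H\}\qquad(j\ne\pm e_1).
\end{align*}
Then $\Delta_{-j}=-\Delta_j$ for all $j$. Take $B$ and $Q$ from Lemma~\ref{lem:keys}, with $\Lambda$ to be chosen below. The implied constants in this proof are computable and depend only on $|J|$ and $m$. In particular they do not depend on $\Lambda$.

\smallskip\noindent
\emph{From legal maps to arrangements.}
For Proposition~\ref{prop:two}(i), apply Lemma~\ref{lem:keys}(a) to $z(n)=U(n_1)+K\sigma(n)$. There are no failures, and the points of each row have first coordinates $(Q+\alpha)n_1$ up to a uniformly bounded error.

When $d=1$ we have $K=1$. Let $z$ be the periodic repetition of a legal word of length $\ell$. There are $O(W)$ failures per period, so
\begin{equation}\label{eq:word}
\text{some periodic arrangement has density } 1/Q+O(W/\ell).
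\end{equation}

\noindent
\emph{From arrangements to letters.}
Let $S$ be a nonempty periodic arrangement. By the definition of a good point, each $\tau_j$ is injective on good points, and
\begin{equation}\label{eq:compose}
\tau_j\tau_is=\tau_{i+j}s\quad\text{if $s$ and $\tau_is$ are good and } i,j,i+j\in J\cup\{0\}.
\end{equation}
Call good points \emph{$0$-good}. Call $s$ \emph{$k$-good} if it is good and $\tau_js$ is $(k-1)$-good for all $j\in J\cup\{0\}$. By injectivity, all but $O(\beta)$ points are $3$-good.

Let $s$ be $1$-good. For $n\in\{-2,\dots,2\}^d$ we can write, uniquely,
\[
\tau_ns-s-\widehat n=Ky_n(s)+h_n\qquad\text{with } y_n(s)\in\ZZ,\ |h_n|\le4H .
\]
By \eqref{eq:compose}, the left sides for $n'$ and $n$ differ by an element of $\Delta_{n'-n}$. Since $K>12H$, it follows that $y_{n'}(s)-y_n(s)$ is a nonzero element of $A-A$ whenever $n\ne n'$. By Lemma~\ref{lem:frame} there are a unique sign $\omega(s)$ and unique letters $a_n$ with
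\[
y_n(s)=\omega(s)(a_n-a_0).
\]
Put $\sigma(s)=a_0$.

Now let $s$ be $2$-good and $e=\pm e_i$. Whenever $n$ and $n+e$ both lie in $\{-2,\dots,2\}^d$, we have $y_n(\tau_es)=y_{n+e}(s)-y_e(s)=\omega(s)(a_{n+e}-a_e)$. There are at least four such $n$. So the uniqueness in Lemma~\ref{lem:frame} gives $\omega(\tau_es)=\omega(s)$ and $\sigma(\tau_es)=a_e$.

For $2$-good $s$ define $T_is=\tau_{\omega(s)e_i}s$. Since $\Delta_{-e_i}=-\Delta_{e_i}$, and since a nonzero difference of letters determines both letters, we obtain
\begin{gather}
(\sigma(s),\sigma(T_is))\in R_{e_i},\label{eq:rel}\\
\omega(s)(T_1s-s)=Q+K\bigl(\sigma(T_1s)-\sigma(s)\bigr)+u(\sigma(s)).\label{eq:gap}
\end{gather}
Each $T_i$ preserves $\omega$, and hence is injective. Extend it to a permutation of $X=S/L\ZZ^d$, and extend $\sigma$ to $X$ arbitrarily. When $d=2$, \eqref{eq:compose} and \eqref{eq:rel} show that no $3$-good point is a defect. So $\df(X)=O(\beta)$.

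\smallskip\noindent
\emph{Counting.}
For $2$-good $s$, the segment between $s$ and $T_1s$ is the gap of a good point. Different points $s$ give different gaps, because both ends of such a gap have the same sign $\omega$. Only $O(\beta)$ gaps of good points do not arise in this way, and each has $|\eta|\le m$. Also $\sigma(T_1s)-\sigma(s)$ sums to zero over $X$. Hence \eqref{eq:gap} gives
\[
\sum_{s\ \mathrm{good}}\eta(s)=\sum_{s\in X}u(\sigma(s))+O(\beta),
\]
and Lemma~\ref{lem:keys}(b) becomes
\begin{equation}\label{eq:main}
\eps\Bigl(L^d-Q|X|-\sum_{s\in X}u(\sigma(s))\Bigr)\ge(\Lambda-O(1))\,\beta .
\end{equation}
Choose $\Lambda$, in terms of $|J|$, $m$ and $\lambda$, so that the right side is at least $\beta$ and, when $d=2$, at least $\lambda\df(X)$. Dividing by $|X|$ proves Proposition~\ref{prop:two}(ii).

Let $d=1$. By \eqref{eq:main}, no periodic arrangement has density better than $1/Q$. With \eqref{eq:word} and fact~(\ref{f:cycle}) this proves Proposition~\ref{prop:one}(ii). Letting $\ell\to\infty$ gives the ``if'' part of (i).

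Conversely, suppose $\delta(B)=1/Q$, and take $S$ periodic and optimal. Then $\beta=0$ by \eqref{eq:main}, so $T_1$ is a bijection of $S$. Fix $s_0\in S$, and put $s_n=T_1^ns_0$ and $\omega=\omega(s_0)$. Summing \eqref{eq:gap} gives
\[
s_{n+j}-s_n=\omega\bigl(Qj+\sigma(s_{n+j})-\sigma(s_n)\bigr).
\]
For $j\in J$ this forces $s_{n+j}=\tau_{\omega j}s_n$, and so $\sigma(s_{n+j})-\sigma(s_n)\in\Delta_j$. Thus $n\mapsto\sigma(s_n)$ is a legal word on $\ZZ$. Part (iii) and the claims about computing $B$ follow from the table in the proof of Lemma~\ref{lem:keys}.
\end{proof}

\section{Dimension one: Exponential periods}\label{sec:one}

\begin{thm}\label{thm:long}
There are constants $k$ and $c>0$ with the following property. For either sign $\eps$ and every sufficiently large $N$, there is a set $B\subset[0,N]$ with $|B|\le k$ such that $\delta(B)$ has denominator at least $2^{cN}$. Consequently every optimal periodic arrangement has period at least $2^{cN}$. In the packing case, every germ-maximal $B$-packing has eventual period at least $2^{cN}$.
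\end{thm}

We describe systems by rules. Suppose a sequence $(\xi_n)$ over a finite set must satisfy, for each $n$, a fixed condition on the tuple $(\xi_{n+e})_{e\in E}$, where $0\in E$. Take as letters the tuples that satisfy the condition. For $e\in E\setminus\{0\}$, require the $e$-entry of $\sigma(n)$ to equal the $0$-entry of $\sigma(n+e)$. The legal words on $\ZZ$ then correspond to the admissible sequences. The sizes of the alphabet and the offset set are bounded in terms of $|E|$ and the number of symbols, however large the elements of $E$ may be.

Both theorems of this section use a binary counter. Fix an integer $W\ge2$, and consider sequences of four bits $(p_n,b_n,c_n,o_n)$ that obey these rules:
\begin{enumerate}
\item[(R1)] $p_{n+W}=1-p_n$, and $b_{n+W}\equiv b_n+c_n\pmod 2$;
\item[(R2)] if $p_{n+1}=p_n$, then $c_{n+1}=b_nc_n$ and $o_{n+1}=o_n$;
\item[(R3)] if $p_{n+1}\ne p_n$, then $c_{n+1}=1$ and $o_n=b_nc_n$.
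\end{enumerate}
A \emph{block} is a maximal interval on which $p$ is constant. By (R1), the partition of $\ZZ$ into blocks has period $W$, with an odd number of blocks per period. Read the bits $b_n$ on a block $I$ as a binary number, least significant digit first. The $c_n$ are the carries that arise in adding $1$ to it. So the number on $I+W$ is one more than the number on $I$, modulo $2^{|I|}$. The bit $o_n$ is constant on $I$, and it equals $1$ exactly when this addition overflows.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Add the rule $o_n=0$. Every counter overflows sooner or later, so there is no legal word on $\ZZ$. On the other hand, blocks of length $W$ holding $0,1,\dots,2^W-2$ give a legal word of length $W(2^W-1)$. Proposition~\ref{prop:one} gives a body with at most $C$ points and diameter at most $CW$ such that
\[
0<\Bigl|\delta(B)-\frac1Q\Bigr|\le\frac{C}{2^W-1}.
\]
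Here $C$ is an absolute constant and $Q\le C$. By fact~(\ref{f:cycle}), $\delta(B)$ is rational, so its denominator is at least $(2^W-1)/C^2$. Take $W=\lfloor N/C\rfloor$, translate $B$ so that its least element is $0$, and apply fact~(\ref{f:germ}).
\end{proof}

\begin{thm}\label{thm:hard}
There is a constant $k$ for which the following problems are complete for {\rm EXPSPACE} under polynomial-time reductions. The input is a rational number $\rho$ and a set $D$ or $B$ of at most $k$ integers, all written in binary.
\begin{center}
Is $\mu(D)\ge\rho$?\qquad Is $\delta_+(B)\ge\rho$?\qquad Is $\delta_-(B)\le\rho$?
\end{center}
In particular, none of them can be solved in polynomial space.
\end{thm}

\begin{proof}
A simple cycle in the digraph of fact~(\ref{f:cycle}) can be guessed one vertex at a time, keeping its length and weight, in space $O(N)$. By Savitch's theorem the problems are in EXPSPACE.

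By padding, some EXPSPACE-complete language of binary words $w$ is decidable in space $O(2^{|w|})$. Let $x$ be the integer with binary expansion $10w$. Fix a deterministic one-tape machine that starts at cell $0$ of a tape that is blank except for a mark at cell $x$, recovers $w$, and decides whether $w$ is in the language. It can be made to use only the first $O(x)$ cells, and so it halts in $2^{O(x)}$ steps. Choose a power of two $W=O(x)$, with $W>x+1$, such that it uses fewer than $W$ cells and fewer than $2^W$ steps.

To (R1)--(R3) add the rule
\begin{enumerate}
\item[(R4)] if $n$ starts a block and $o_{n-1}=1$, then $o_n=1$ or $o_{n-W}=1$.
\end{enumerate}
This holds automatically if all blocks have length $W$. We claim that it also forces them to have that length. Let $I'$ be the block after $I$. The integers $i$ for which $I+iW$ overflows form one residue class $\Gamma$ modulo $2^{|I|}$. Define $\Gamma'$ in the same way for $I'$. Rule (R4) says that $\Gamma\subseteq\Gamma'\cup(\Gamma'+1)$. By parity, $\Gamma$ lies in just one of these two classes, so $|I'|\le|I|$. The block lengths are periodic, so they are all equal. The number of blocks per period is therefore an odd divisor of $W$, which proves the claim.

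Now add a track $t_n$ that holds a tape symbol and possibly the head with its state. Impose three more rules.
\begin{enumerate}
\item[(R5)] If $o_n=0$, then $t_{n+W}$ is obtained from $t_{n-1},t_n,t_{n+1}$ by one step of the machine, ignoring cells outside the block of $n$. A halted machine stays as it is, and triples with several heads are treated in any fixed way.
\item[(R6)] If $o_n=1$, then $t_{n+W}$ is reset. It carries the head in its initial state exactly when $n$ starts a block. Its symbol is the mark if $n-x$ starts a block, and is blank otherwise.
\item[(R7)] The rejecting state does not occur.
\end{enumerate}
Under (R1)--(R6), successive blocks display the run of the machine on $w$, restarted every $2^W$ blocks. So a legal word on $\ZZ$ exists if and only if the machine accepts $w$.

The rules involve only the positions $n+e$ with $e\in\{0,\pm1,\pm W,-x,-x-1\}$. Proposition~\ref{prop:one} therefore gives, in time polynomial in $|w|$, a body of bounded cardinality with $\delta(B)=1/Q$ exactly when $w$ is accepted. By \eqref{eq:main}, $\delta(B)$ is never better than $1/Q$, so we may take $\rho=1/Q$. For Motzkin's problem, let $D$ be the set of positive differences of the packing body. The last assertion follows from the space hierarchy theorem.
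\end{proof}

\section{Dimension two: Irrational densities}\label{sec:two}

\begin{thm}\label{thm:irr}
Let $\alpha$ be a real algebraic number. For either sign $\eps$ there are a finite set $B\subset\ZZ^2$ and positive integers $Q$ and $\nu$ such that
\[
\delta(B)=\frac1{Q+\nu\alpha}.
\]
If $\alpha$ is irrational, then no optimal arrangement is invariant under a nonzero translation.
\end{thm}

Replace $\alpha$ by $\nu\alpha$, with $\nu$ so large that all its other conjugates are at distance more than $4$ from it. Let $\Pi(z)=\sum_{i=0}^tc_iz^i$ be its minimal polynomial over $\ZZ$. Since $\alpha$ is a simple root,
\begin{equation}\label{eq:root}
|z-\alpha|=O(|\Pi(z)|)\qquad\text{for } z\in[\alpha-4,\alpha+4].
\end{equation}
Implied constants in this section depend only on $\alpha$.

We will build a Wang system from a few bounded integer functions on $\ZZ^2$. Let $\partial_1$ and $\partial_2$ be the forward difference operators in the two coordinates, and let $\partial$ be the forward difference in one variable. The third difference of a function with values in $[0,1)$ is less than $4$ in absolute value.

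\begin{lem}\label{lem:round}
Suppose $h\colon\ZZ^2\to\ZZ$ can be written as $\partial_1^3f+\partial_2^3g$ with $f$ and $g$ bounded and real-valued. Then it can be so written with $f$ and $g$ bounded and integer-valued.
\end{lem}

\begin{proof}
By repeated summation, choose an integer-valued $\Phi$ with $\partial_1^3\partial_2^3\Phi=h$ and a real-valued $F$ with $\partial_2^3F=f$. The function $\partial_1^3(\Phi-F)-g$ is killed by $\partial_2^3$. Summing it three times in the first coordinate, starting from $0$, gives a function $E$ with $\partial_1^3E=\partial_1^3(\Phi-F)-g$ and $\partial_2^3E=0$. After replacing $F$ by $F+E$, we have $\partial_2^3F=f$ and $\partial_1^3(\Phi-F)=g$.

Now $f'=\partial_2^3\lfloor F\rfloor$ and $g'=\partial_1^3(\Phi-\lfloor F\rfloor)$ are integer-valued. They are within $4$ of $f$ and $g$, and $\partial_1^3f'+\partial_2^3g'=h$.
\end{proof}

For real $\gamma$ define the integer sequence
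\[
w_\gamma(x)=\partial^3\Bigl\lfloor\gamma\tbinom x3\Bigr\rfloor=\gamma-\partial^3\Bigl\{\gamma\tbinom x3\Bigr\},
\]
where the braces denote the fractional part. Put $u_i(x,y)=w_{\alpha^i}(x)$ for $0\le i\le t$, and $v(x,y)=w_\alpha(y)$. Then
\begin{equation}\label{eq:lines}
u_0=1,\qquad\partial_2u_i=0,\qquad\partial_1v=0,\qquad|v-\alpha|\le4 .
\end{equation}
The functions
\[
u_iv-u_{i+1}=(u_i-\alpha^i)v+\alpha^i(v-\alpha)-(u_{i+1}-\alpha^{i+1})
\]
and $\sum_ic_iu_i=\sum_ic_i(u_i-\alpha^i)$ satisfy the hypothesis of Lemma~\ref{lem:round}. So there are bounded integer functions $f_i,g_i$ ($0\le i\le t$) with
\begin{equation}\label{eq:null}
u_iv-u_{i+1}=\partial_1^3f_i+\partial_2^3g_i\quad(i<t),\qquad\sum_{i=0}^tc_iu_i=\partial_1^3f_t+\partial_2^3g_t .
\end{equation}

Let $\sigma^*(n)$ be the list of the values at $n$ of $v$ and of all the functions $u_i$, $\partial_1^kf_i$ and $\partial_2^kg_i$, for $0\le k\le3$. Only finitely many lists occur, and we take them as the alphabet. Let $R_{e_i}$ be the set of pairs $(\sigma^*(n),\sigma^*(n+e_i))$ that occur. The weight $u$ of a letter is its $u_1$-entry. By construction $\sigma^*$ is legal.

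The following lemma is the heart of the proof of Theorem~\ref{thm:irr}. At scale $r$ a defect affects $O(r^2)$ points, while the rules determine averages to within $O(r^{-3})$. This is the reason for using third differences.

\begin{lem}\label{lem:stable}
There is a positive integer $\lambda$ such that every diagram for this system satisfies
\[
\Bigl|\sum_{x\in X}\bigl(u(\sigma(x))-\alpha\bigr)\Bigr|\le\lambda\df(X).
\]
\end{lem}

\begin{proof}
Call $x\in X$ \emph{$r$-sound} if none of the points $x_{a,b}=T_2^bT_1^ax$, with $0\le a,b\le3r$, is a defect. At most $(3r+1)^2\df(X)$ points fail to be $r$-sound. If $x$ is $r$-sound, induction on $b$ gives $T_1x_{a,b}=x_{a+1,b}$. So $(a,b)\mapsto\sigma(x_{a,b})$ is legal on $[0,3r]^2$.

Any identity among the entries of one letter, or of two adjacent letters, that holds throughout $\sigma^*$ also holds in this legal square. In particular, the entries that name successive differences of $f_i$ and $g_i$ really are those differences. So the entries define functions on the square that satisfy \eqref{eq:lines}, and that satisfy \eqref{eq:null} on $[0,3r-3]^2$.

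Let $\mathcal A_r(z)=\bigl((1+z+\dots+z^{r-1})/r\bigr)^3$. Denote by a bar the average over $[0,3r-3]^2$ whose weights are the coefficients of $\mathcal A_r(z_1)\mathcal A_r(z_2)$. Since $\mathcal A_r(z)(z-1)^3=(z^r-1)^3/r^3$, the right sides in \eqref{eq:null} have averages $O(r^{-3})$. Since $u_i$ depends only on $a$ and $v$ depends only on $b$, we have $\overline{u_iv}=\bar u_i\bar v$.

By induction $\bar u_i=\bar v^{\,i}+O(r^{-3})$, and hence $\Pi(\bar v)=O(r^{-3})$. By \eqref{eq:root}, $\bar v=\alpha+O(r^{-3})$, so $\bar u_1=\alpha+O(r^{-3})$. The last average can be computed on the row $b=0$. Let $T_1$ act on functions on $X$ by composition, and put $h=u\circ\sigma-\alpha$ and $h_r=\mathcal A_r(T_1)h$. We have shown that
\[
h_r(x)=O(r^{-3})\qquad\text{for every $r$-sound $x$.}
\]

Let $\tilde h_r$ equal $h_r$ at $r$-sound points and $0$ elsewhere, so that $\tilde h_r=O(r^{-3})$ on all of $X$. The operator $\mathcal P_r=((1+T_1^r)/2)^3$ preserves sums over $X$, and $h_{2r}=\mathcal P_rh_r$. Therefore $\tilde h_{2r}(x)=\mathcal P_r\tilde h_r(x)$ whenever $x$ is $2r$-sound and $x$, $T_1^rx$, $T_1^{2r}x$, $T_1^{3r}x$ are $r$-sound. There are $O(r^2\df(X))$ other points, and at each of them both sides are $O(r^{-3})$. Hence
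\[
\sum_X\tilde h_{2r}-\sum_X\tilde h_r=O\bigl(\df(X)/r\bigr).
\]
Add these estimates for $r=1,2,4,\dots$. Since $X$ is finite, $\sum_X\tilde h_r\to0$, and we obtain $\sum_X\tilde h_1=O(\df(X))$. Finally, $h$ is bounded and agrees with $\tilde h_1$ at all but $16\df(X)$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Apply Proposition~\ref{prop:two} to this system, with $\lambda$ from Lemma~\ref{lem:stable}. Part (i), applied to $\sigma^*$ and $U(x)=\partial^2\lfloor\alpha\binom x3\rfloor$, gives an arrangement of density $1/(Q+\alpha)$. Part (ii) and Lemma~\ref{lem:stable} show that every periodic arrangement of density $\rho>0$ satisfies $\eps(1/\rho-Q-\alpha)\ge0$. By fact~(\ref{f:approx}), $\delta(B)=1/(Q+\alpha)$. The last assertion follows from fact~(\ref{f:strip}).
\end{proof}

\begin{thm}\label{thm:undec}
For either sign $\eps$, no algorithm decides, given a finite set $B\subset\ZZ^2$ and a positive integer $Q$, whether $\delta(B)=1/Q$.
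\end{thm}

\begin{proof}
Berger [Be] proved that no algorithm decides whether a Wang system has a legal map on $\ZZ^2$. Given a Wang system, apply Proposition~\ref{prop:two} with $u=0$ and $\lambda=1$. If there is a legal map on $\ZZ^2$, then (i), (ii) and fact~(\ref{f:approx}) give $\delta(B)=1/Q$.

If there is none, then by compactness there is none on $[0,3r]^2$ for some $r$. As in the first paragraph of the proof of Lemma~\ref{lem:stable}, no point of any diagram is $r$-sound, so $\df(X)\ge|X|/(3r+1)^2$. By (ii) and fact~(\ref{f:approx}), $|1/\delta(B)-Q|\ge(3r+1)^{-2}$.
\end{proof}

\section{Further thoughts}

\subsection{Window sizes}
The criterion of [Ab, \S3] identifies the germ-optimal set when the best string of some length can be repeated. That length is then a period of an optimal set. For the packing bodies of Theorem~\ref{thm:long}, no window shorter than $2^{cN}$ can work. We do not claim that a longer one does.

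\subsection{Other groups}
Replacing $B$ by $B\times\{0\}$ carries the irrational densities and the undecidability to $\ZZ^d$ for every $d\ge2$.

They also hold for real translates of the plane region $B+[0,1]^2$. Given a packing or covering by such translates, choose a coset of $\ZZ^2$ that misses the edges of all their unit squares. Each translate meets this coset in a copy of $B$. So the optimal number of translates per unit area is again $\delta(B)$.

Candela, Chamizo and C\'ordoba [CCC] show that Motzkin's problem for a finite set $D$ in a compact abelian group is equivalent to the same problem in the discrete group generated by $D$. They also show that the answer is rational for up to three differences. Embedding $\ZZ^2$ in $\RR/\ZZ$, and taking $D=(B-B)\setminus\{0\}$ with $B$ from Theorem~\ref{thm:irr}, we see that on the circle the answer can be irrational.

\subsection{Small or connected bodies}
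We have made no attempt to minimize $k$ in Theorems~\ref{thm:long} and~\ref{thm:hard}, and we do not know the least number of distances that can force a superpolynomial period. Our plane bodies are disconnected, and the proof relies on keys that reach past neighboring translates. We do not know whether a connected polyomino can have irrational translative packing density.

\bigskip
\noindent{\bf References}
\medskip

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[Ab] A.~Abrams, H.~Landau, Z.~Landau, J.~Pommersheim, J.~Propp and A.~Russell, ``Germ order for one-dimensional packings'', arXiv:1807.06495.

[AI] D.~Aharonov and S.~Irani, ``Hamiltonian complexity in the thermodynamic limit'', {\it Proc.\ 54th ACM STOC} (2022).

[BF] N.~B\'edaride and T.~Fernique, ``When periodicities enforce aperiodicity'', {\it Comm.\ Math.\ Phys.} {\bf 335} (2015).

[Be] R.~Berger, ``The undecidability of the domino problem'', {\it Mem.\ Amer.\ Math.\ Soc.} {\bf 66} (1966).

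[Bh] S.~Bhattacharya, ``Periodicity and decidability of tilings of $\ZZ^2$'', {\it Amer.\ J.\ Math.} {\bf 142} (2020), 255--266.

[Bi] A.~Bir\'o, ``Divisibility of integer polynomials and tilings of the integers'', {\it Acta Arith.} {\bf 118} (2005).

[BJR] B.~Bollob\'as, S.~Janson and O.~Riordan, ``On covering by translates of a set'', {\it Random Structures Algorithms} {\bf 38} (2011), 33--67.

[CCC] P.~Candela, F.~Chamizo and A.~C\'ordoba, ``On sets with missing differences in compact abelian groups'', arXiv:2408.09301.

[CG] D.~G.~Cantor and B.~Gordon, ``Sequences of integers with missing differences'', {\it J.\ Combin.\ Theory Ser.\ A} {\bf 14} (1973), 281--287.

[Ca] J.~M.~Carraher, D.~Galvin, S.~G.~Hartke, A.~J.~Radcliffe and D.~Stolee, ``On the independence ratio of distance graphs'', arXiv:1401.7183.

[DD] I.~Daubechies and R.~DeVore, ``Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order'', {\it Ann.\ of Math.} {\bf 158} (2003).

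[FKS] N.~Frankl, A.~Kupavskii and A.~Sagdeev, ``Solution to a conjecture of Schmidt and Tuller on one-dimensional packings and coverings'', arXiv:2203.03873.

[Go] S.~W.~Golomb, ``Tiling with sets of polyominoes'', {\it J.\ Combin.\ Theory} {\bf 9} (1970).

[GT] R.~Greenfeld and T.~Tao, ``A counterexample to the periodic tiling conjecture'', {\it Ann.\ of Math.} {\bf 200} (2024).

[Ka] J.~Kari, ``A small aperiodic set of Wang tiles'', {\it Discrete Math.} {\bf 160} (1996).

[Li] D.~D.-F.~Liu, ``From rainbow to the lonely runner: a survey on coloring parameters of distance graphs'', {\it Taiwanese J.\ Math.} {\bf 12} (2008), 851--871.

[LZ] D.~D.-F.~Liu and X.~Zhu, ``Fractional chromatic number and circular chromatic number for distance graphs with large clique size'', {\it J.\ Graph Theory} {\bf 47} (2004), 129--146.

[Mi] J.~Mi\c{e}kisz, ``Stable quasicrystalline ground states'', {\it J.\ Stat.\ Phys.} {\bf 88} (1997).

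[Or] J.~B.~Orlin, ``The complexity of dynamic languages and dynamic optimization problems'', {\it Proc.\ 13th ACM STOC} (1981).

[Sc] P.~Schmitt, ``Disks with special properties of densest packings'', {\it Discrete Comput.\ Geom.} {\bf 6} (1991).

[ST1] W.~M.~Schmidt and D.~M.~Tuller, ``Covering and packing in $\ZZ^n$ and $\RR^n$, (I)'', {\it Monatsh.\ Math.} {\bf 153} (2008), 265--281.

[ST2] W.~M.~Schmidt and D.~M.~Tuller, ``Covering and packing in $\ZZ^n$ and $\RR^n$, (II)'', {\it Monatsh.\ Math.} {\bf 160} (2010), 195--210.

[St] J.~P.~Steinberger, ``Tilings of the integers can have superpolynomial periods'', {\it Combinatorica} {\bf 29} (2009).

[WC] J.~D.~Watson and T.~S.~Cubitt, ``Computational complexity of the ground state energy density problem'', {\it Proc.\ 54th ACM STOC} (2022).

\endgroup

\end{document}
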